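\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\uin}{u^{\mathrm{in}}}

\title{The gas-dynamic limit for electron beams in weakly turbulent plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cloud of fast electrons moving through a plasma excites Langmuir waves at its front and absorbs them at its back. The standard model of this process is the spatially inhomogeneous quasilinear system. In 1970, Ryutov and Sagdeev proposed that, when relaxation is fast, this system reduces to gas-dynamic equations for a plateau in the velocity distribution. Their closure is widely used in the theory of solar radio bursts. To our knowledge it has never been justified, and the kinetic system was not known to be well posed.

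We prove global existence and uniqueness for large data, and we determine the gas-dynamic limit for all times, with a rate of convergence. The limit is a variational inequality for the time integral of the particle distribution. Away from the sources, the level sets of this integral are entropy solutions of Burgers' equation. A plateau forms wherever waves are present, as predicted. The other assumption of the closure, local stability of the distribution, is false in general. For an arbitrary localized cloud we obtain an explicit self-similar plateau, with an error estimate valid up to times of the order of the inverse noise level. For data in product form, its profile is given by a least concave majorant in the energy variable. We also prove convergence to Mel'nik's beam--plasma structure.

\vspace{6pt}\textbf{Keywords:} quasilinear theory, hydrodynamic limit, variational inequality, relative entropy, electron beam
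\end{abstract}

\section{Introduction}

The study of beam transport in weak turbulence began with a conflict between theory and observation. According to the quasilinear theory \cite{VVS,DP}, an electron beam quickly gives a large part of its energy to Langmuir waves. Sturrock \cite{Sturrock} pointed out that the beams responsible for type III solar radio bursts should therefore stop close to their source. Yet they are observed at the orbit of the Earth; see the review \cite{RR}.

The accepted explanation is that the waves emitted by the front of a beam are absorbed by its back. Ryutov and Sagdeev \cite{RS} described the motion by analogy with gas dynamics. They assumed that fast relaxation keeps the distribution in the form of a plateau at each point, and they derived equations for the height and the edge of that plateau. Zaitsev, Mityakov and Rapoport \cite{ZMR} applied this description to radio bursts. Mel'nik \cite{Melnik}, and later Mel'nik, Lapshin and Kontar \cite{MLK}, found solutions in which electrons and waves travel together at half the beam velocity. These predictions are supported by simulations \cite{TS,MS,Kontar}, and formal corrections to them are still being developed \cite{KAL}.

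The mathematical literature is much smaller. Bardos and Besse \cite{BB} examine the derivation of quasilinear diffusion from the Vlasov equation. Huang and Gamba \cite{HG} construct global weak solutions of the one-dimensional model and identify their equilibrium; see also Porteous, Gamba and Huang \cite{PGH}. Both of the latter works concern spatially homogeneous plasmas, in which nothing propagates. We know of no existence theorem for the inhomogeneous system, and of no proof or disproof of the gas-dynamic closure. This paper settles both questions for the standard model, in which the group velocity of the waves and spontaneous emission are neglected.

Our starting point is the method of \cite{HG}. There, the substitution of Ivanov and Rudakov \cite{IR} turns the system into one scalar equation, and a logarithmic relative entropy shows that an obstacle problem selects the equilibrium. With transport, the particle distribution can no longer be recovered locally from the wave spectrum. We eliminate the waves instead. The unknown is the \emph{fluence}, that is, the time integral of the particle distribution. A similar integration was used for free boundary problems by Baiocchi \cite{Baiocchi} and Duvaut \cite{Duvaut}.

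In the first part we show that the fluence solves a scalar kinetic equation with a monotone nonlinearity. Monotonicity gives uniqueness. Maximum principles give Lipschitz bounds, and hence existence. These bounds remain uniform in the gas-dynamic regime.

In the second part we pass to the limit by a relative entropy estimate. The obstacle problem of \cite{HG} becomes an evolution problem. Apart from a source term, it is the one that Brenier \cite{Brenier} introduced as a Hilbert space formulation of scalar conservation laws. The monotonicity constraint acts on the fluence and not on the distribution, which is why only part of the closure is true in general. We then solve the limit problem explicitly at large scales.

Section~\ref{sec:bg} describes the model and the closure, and Section~\ref{sec:main} states the results. Part~I consists of Sections~\ref{sec:approx}--\ref{sec:wp}, which contain the approximate problems, their estimates, and the proof of well-posedness. In Part~II, Section~\ref{sec:limit} analyzes the limit problem, Section~\ref{sec:conv} proves convergence, and Section~\ref{sec:cloud} treats the propagation of a cloud.

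\section{Background}\label{sec:bg}

Let $f(t,x,v)$ be the distribution of electrons moving along a magnetic field line. Let $W(t,x,v)$ be the spectral energy density of the Langmuir waves with phase velocity $v$. In dimensionless variables, the model of \cite{RS,MLK,Kontar} is
\[
 \partial_tf+v\partial_xf=\frac1\eps\,\partial_v\Big(\frac Wv\,\partial_vf\Big),
 \qquad
 \partial_tW=\frac1\eps\,v^2W\partial_vf .
\]
The parameter $\eps$ is the ratio of the growth time of the instability to the transit time of the cloud. The waves occupy a band $I=(a,b)$ with $0<a<b<\infty$. Particles outside the band stream freely, and there is no flux through its edges.

With $u=W/v^3$ and $\gamma(v)=v^2$, the system becomes
\begin{equation}\label{eq:QL}
 \left\{\begin{aligned}
 &\partial_tf+v\partial_xf=\frac1\eps\,\partial_v(\gamma u\,\partial_vf),
 \qquad \partial_tu=\frac1\eps\,\gamma u\,\partial_vf,\\
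 &u\,\partial_vf=0\ \text{ at }v=a,b,\qquad (f,u)|_{t=0}=(\fin,\uin).
 \end{aligned}\right.
\end{equation}
We allow any positive $\gamma\in C^1([a,b])$. Since a constant can be absorbed into $\gamma$, we assume $0<\eps\le1$.

The two equations combine into a balance law that does not contain $\eps$:
\begin{equation}\label{eq:balance}
 \partial_tf+v\partial_xf=\partial_v\partial_tu .
\end{equation}
The gas-dynamic closure supplements \eqref{eq:balance} with the assumption that, as $\eps\to0$, the state at each $(t,x)$ is a stable equilibrium of the homogeneous problem. This assumption has two parts.
\begin{itemize}
 \item[(P)] \emph{Plateau formation:} $f(t,x,\cdot)$ is constant on each interval on which $u(t,x,\cdot)>0$.
 \item[(S)] \emph{Local stability:} $\partial_vf\le0$.
\end{itemize}
For a single plateau $f=p(t,x)\mathbf 1_{\{v<U(t,x)\}}$, equation \eqref{eq:balance} gives the Ryutov--Sagdeev equations
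\begin{equation}\label{eq:RS}
 \partial_t\big(p(U-a)\big)+\tfrac12\partial_x\big(p(U^2-a^2)\big)=0,
 \qquad
 \partial_v\partial_tu=\partial_tp+v\partial_xp\quad(v<U).
\end{equation}

Waves that start at a small level $\delta$ need a time of order
\[
 \tau:=\eps\log\frac1\delta
\]
to reach order one. Thus $\tau$ is the relaxation time, and the gas-dynamic regime is $\tau\to0$.

\section{Weak formulation and main results}\label{sec:main}

Write $\Omega=\R\times I$, $Q=(0,\infty)\times\Omega$ and $Q_T=(0,T)\times\Omega$. The subscript ``loc'' refers to compact subsets of $\overline Q$. Test functions belong to $C_c^\infty(\overline Q)$, so they need not vanish at $t=0$ or at $v=a,b$.

A \emph{weak solution} of \eqref{eq:QL} is a pair with $f,\partial_vf,u\in L^2_{\rm loc}$ such that, for every test function $\phi$,
\begin{equation}\label{eq:weak}
 \left\{\begin{aligned}
 \int_Qf(\partial_t\phi+v\partial_x\phi)+\int_\Omega\fin\phi(0)&=\frac1\eps\int_Q\gamma u\,\partial_vf\,\partial_v\phi,\\
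 \int_Qu\,\partial_t\phi+\int_\Omega\uin\phi(0)&=-\frac1\eps\int_Q\gamma u\,\partial_vf\,\phi .
 \end{aligned}\right.
\end{equation}
Its fluence is
\[
 g(t,x,v):=\int_0^tf(s,x,v)\,ds .
\]

\begin{theorem}[Global well-posedness]\label{thm:A}
Let $M\ge1$ and $0<\delta\le\frac12$, and suppose that the data satisfy the following conditions.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
 \item $\fin\ge0$ is Lipschitz, and $\fin$ and its first derivatives are bounded by $M$.
 \item $\uin\in C^2(\overline\Omega)$ is nonnegative, and $\uin$ and its derivatives up to order two are bounded by $M$. Moreover $|\partial_x\uin|+|\partial_x^2\uin|\le M\uin$, and $\uin(x,a)$ and $\uin(x,b)$ do not depend on $x$.
 \item $\uin\ge\delta$.
\end{enumerate}
Then \eqref{eq:QL} has exactly one weak solution. Its fluence is Lipschitz on every $Q_T$, and
\begin{equation}\label{eq:bounds}
 \begin{gathered}
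 0\le f\le \sup\fin,\qquad |\partial_xg|\le C(\eps+t),\\
 \delta e^{-C(1+t)^2/\eps}\le u\le C(1+t),\qquad |\partial_vu|\le C(1+t),
 \end{gathered}
\end{equation}
where $C$ depends only on $a,b,\gamma,M$. If $\fin$ vanishes for $x\notin[-d,0]$, then
\begin{equation}\label{eq:support}
 f=0\quad\text{outside }\{at-d\le x\le bt\}.
\end{equation}
\end{theorem}

The main example for $\uin$ is a uniform noise level $\delta\theta(v)$ with a smooth $\theta\ge1$. No smallness is required. Unless stated otherwise, $C$ will denote constants with the same dependence as in the theorem.

All our proofs rest on the following reduction.

\begin{prop}[Scalar equation for the fluence]\label{prop:reduction}
Let $f,\partial_vf,u\in L^2_{\rm loc}$. Then $(f,u)$ is a weak solution if and only if
\begin{equation}\label{eq:exp}
 u=\uin\exp\Big(\frac\gamma\eps\,\partial_vg\Big)\quad\text{a.e.}
\end{equation}
and, for every test function $\phi$,
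\begin{equation}\label{eq:scalarweak}
 \int_Q(\partial_tg-\fin)\phi-vg\,\partial_x\phi+(u-\uin)\partial_v\phi=0 .
\end{equation}
\end{prop}

\begin{proof}
The second line of \eqref{eq:weak} is equivalent to
\[
 u(t)=\uin+\frac1\eps\int_0^t\gamma u\,\partial_vf\,ds\quad\text{a.e.}
\]
For almost every $(x,v)$ this is a linear ordinary differential equation with a locally integrable coefficient. Its unique solution is \eqref{eq:exp}.

Assume now that \eqref{eq:exp} holds. The right side of the first line of \eqref{eq:weak} equals $-\int_Q(u-\uin)\partial_v\partial_t\phi$. The left side equals $\int_Q(f-\fin)\partial_t\phi-vg\,\partial_x\partial_t\phi$. So this line is \eqref{eq:scalarweak} for the test function $\partial_t\phi$. Every test function $\psi$ has this form, with $\phi=-\int_t^\infty\psi\,ds$.
\end{proof}

When $g$ is locally Lipschitz, \eqref{eq:scalarweak} says that
\begin{equation}\label{eq:scalar}
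 \partial_tg+v\partial_xg=\fin+\partial_v(u-\uin)\quad\text{a.e.},\qquad u=\uin\ \text{ at }v=a,b .
\end{equation}

\subsection{The second main result: the gas-dynamic limit}

Let $\varphi$ satisfy (H2). It represents the initial waves without the noise, and the main case is $\varphi=0$. The limit problem is
\begin{equation}\label{eq:G}\tag{$\mathcal P$}
 \left\{\begin{aligned}
 &\partial_tg+v\partial_xg=\fin+\partial_v(u-\varphi),\qquad u=\varphi\ \text{ at }v=a,b,\\
 &u\ge0,\qquad\partial_vg\le0,\qquad u\,\partial_vg=0 .
 \end{aligned}\right.
\end{equation}
A solution is a pair for which $g$ is locally Lipschitz, $u,\partial_vu\in L^\infty_{\rm loc}$, and these relations hold almost everywhere. In statements about the limit, we write $(f^\eps,u^\eps,g^\eps)$ for the solution of Theorem~\ref{thm:A}.

\begin{theorem}[Gas-dynamic limit]\label{thm:B}
Let $\fin$ satisfy \textup{(H1)} and let $\varphi$ satisfy \textup{(H2)}.
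\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
 \item Problem \eqref{eq:G} has exactly one solution $(g,u)$ with $g(0)=0$. Put $f=\partial_tg$.
 \item Let $\uin$ satisfy \textup{(H2)}, \textup{(H3)} and $\varphi\le\uin\le\varphi+\sigma$. For all $T,R>0$,
 \[
  \sup_{0\le t\le T}\|g^\eps(t)-g(t)\|_{L^2((-R,R)\times I)}\le C_{T,R}\sqrt{\tau+\sigma}.
 \]
 As $\tau,\sigma\to0$ with $M$ fixed, $f^\eps\to f$ and $u^\eps\to u$ weakly-$*$ in $L^\infty(Q_T)$.
 \item The pair $(f,u)$ satisfies \eqref{eq:balance} in the sense of distributions, and \textup{(P)} holds for almost every $(t,x)$.
 \item Suppose that $\fin=\varphi=0$ for $x$ in an open interval $J$. For every $\xi\in\R$, the function
 \[
  V_\xi(t,x):=a+|\{v\in I:g(t,x,v)>\xi\}|
 \]
 is an entropy solution of $\partial_tV+\partial_x(V^2/2)=0$ on $(0,\infty)\times J$.
 \item There are smooth compactly supported data, with $\varphi=0$, for which \textup{(S)} fails on an open set.
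\end{enumerate}
\end{theorem}

\subsection{The third main result: propagation of a cloud}

Suppose now that $\varphi=0$ and that $\fin$ vanishes for $x\notin[-d,0]$. The cloud has left its initial position by the time $t_0:=d/a$. Define its \emph{emitted spectrum} by
\[
 G(v):=g(t_0,0,v)\quad(a\le v\le b),\qquad G(v):=0\quad(v>b).
\]
This function is nonnegative and non-increasing, and it is Lipschitz on $[a,b]$. Set
\[
 \mathcal G(y,v):=G\big(\max\{v,\,2y-a\}\big),\qquad y>0 .
\]

\begin{theorem}[Self-similar propagation]\label{thm:C}
In this setting, and under the assumptions of Theorem~\ref{thm:B}\textup{(ii)}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
 \item For $t>t_0$ and almost every $(x,v)\in(0,\infty)\times I$,
 \[
  \mathcal G\Big(\frac x{t-t_0},v\Big)\le g(t,x,v)\le\mathcal G\Big(\frac xt,v\Big).
 \]
 All waves behind the cloud are reabsorbed: $u=0$ for $0<x<a(t-t_0)$.
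 \item For every $t\ge1$, the kinetic solution satisfies
 \[
  \int_0^\infty\!\!\int_I|g^\eps(t,ty,v)-\mathcal G(y,v)|^2\,dv\,dy\le C\Big(\tau+\sigma t+\frac1t\Big),
 \]
 where $C$ depends only on $a,b,\gamma,M,d$.
 \item Suppose that $\fin=\rho(x)F(v)$ with $\rho\ge0$ and $\int\rho=1$. Let $N(E)=\int_a^{\sqrt{2E}}F\,dv$, and let $\widehat N$ be the least concave majorant of $N$ on $[a^2/2,b^2/2]$. Then $G(v)=\widehat N'(v^2/2)$ almost everywhere on $I$.
\end{enumerate}
\end{theorem}

\begin{remark}
Integrating \eqref{eq:scalar} shows that the number of electrons beyond a point $x>0$ is $\int_Ivg^\eps(t,x,v)\,dv$. Part (ii) therefore gives ballistic propagation throughout the range $1\ll t\ll1/\sigma$, however short the relaxation time is. Within this model, that answers Sturrock's objection.

To see the plateau, let $L\to\infty$ with $\tau\to0$ and $\sigma L\to0$. By (ii) and \eqref{eq:scalar}, the functions $Lf^\eps(Lt,Lx,v)$ and $Lu^\eps(Lt,Lx,v)$ converge as distributions on $\{t,x>0\}$. If $G(b)=0$, their limits are
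\[
 -\frac{2x}{t^2}G'(U)\,\mathbf 1_{\{v<U\}}
 \qquad\text{and}\qquad
 -\frac{G'(U)}t(v-a)(U-v)_+,\qquad U=\frac{2x}t-a .
\]
This is a solution of \eqref{eq:RS} that satisfies both \textup{(P)} and \textup{(S)}. So the full closure is recovered at large scales.
\end{remark}

\part{Global solutions of the kinetic system}

\section{Approximate problems with finitely many velocities}\label{sec:approx}

The diffusion in \eqref{eq:scalar} has no a priori bound from above or below. We first discretize it in $v$, in a way that preserves its monotonicity.

Let $h=(b-a)/n$, $v_j=a+jh$ and $\gamma_j=\gamma(v_j)$. Let $\fin_j(x)$ and $\uin_j(x)$ be the convolutions of $\fin(\cdot,v_j)$ and $\uin(\cdot,v_j)$ with a nonnegative mollifier supported in $[-h,h]$. Convolution in $x$ preserves (H1)--(H3). Write
\[
 D^+y_j=\frac{y_{j+1}-y_j}h,\qquad D^-y_j=\frac{y_j-y_{j-1}}h .
\]
The approximate problem for $g_1,\dots,g_n$ is
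\begin{equation}\label{eq:Sn}\tag{$\mathcal A_n$}
 \left\{\begin{aligned}
 &(\partial_t+v_j\partial_x)g_j=\fin_j+D^-(u-\uin)_j,\quad g_j(0)=0,&&1\le j\le n,\\
 &u_j=\uin_j\exp(\gamma_jD^+g_j/\eps),&&1\le j\le n-1,\\
 &u_j=\uin_j,&&j=0,n .
 \end{aligned}\right.
\end{equation}
This is a diagonal semilinear hyperbolic system. Picard iteration along characteristics gives a smooth local solution with bounded derivatives. It can be continued as long as the $g_j$ stay bounded.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $y_j$ be finitely many bounded $C^1$ functions on $[0,T]\times\R$ such that
\[
 (\partial_t+v_j\partial_x)y_j\ge\sum_kA_{jk}(y_k-y_j)-K,
\]
where the $A_{jk}(t,x)\ge0$ are bounded and $K$ is a constant. Then
\[
 y_j(t,x)\ge\min_k\ \inf_{[x-bt,\,x-at]}y_k(0,\cdot)-Kt .
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$. After adding the same affine function of time to all the $y_j$, we may assume that $K$ and the minimum on the right are zero. Let $m(s)$ be the maximum of the negative parts of the $y_k(s,\cdot)$ on $[x-b(t-s),x-a(t-s)]$. These intervals form a triangle that backward characteristics do not leave.

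Choose $\lambda\ge\sum_kA_{jk}$ for all $j$. In the triangle,
\[
 (\partial_t+v_j\partial_x+\lambda)y_j\ge\sum_kA_{jk}y_k+\Big(\lambda-\sum_kA_{jk}\Big)y_j\ge-\lambda m .
\]
Integration along characteristics gives $m(s)\le\lambda\int_0^sm$. By Gr\"onwall's lemma, $m=0$.
\end{proof}

\section{Uniform estimates on approximate solutions}\label{sec:est}

Put $\kappa_j=\gamma_ju_j/\eps$ for $1\le j\le n-1$, and $\kappa_0=\kappa_n=0$. The linearization of \eqref{eq:Sn} involves the operator
\[
 \mathcal Ly_j:=D^-(\kappa D^+y)_j=\frac{\kappa_j(y_{j+1}-y_j)+\kappa_{j-1}(y_{j-1}-y_j)}{h^2},
\]
which has the form required in Lemma~\ref{lem:max}.

\begin{prop}[Derivative bounds]\label{prop:lip}
The solution of \eqref{eq:Sn} is global. With $f_j=\partial_tg_j$, it satisfies
\begin{equation}\label{eq:fj}
 0\le f_j(t,x)\le\max_k\sup_{[x-bt,\,x-at]}\fin_k,
\end{equation}
\[
 |\partial_xg_j|\le C(\eps+t),\qquad u_j+|D^-u_j|\le C(1+t).
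\]
\end{prop}

\begin{proof}
We have $\partial_tu_j=\kappa_jD^+f_j$. Differentiating \eqref{eq:Sn} in time therefore gives
\begin{equation}\label{eq:flin}
 (\partial_t+v_j\partial_x)f_j=\mathcal Lf_j,\qquad f_j(0)=\fin_j .
\end{equation}
Lemma~\ref{lem:max}, applied to $\pm f_j$, yields \eqref{eq:fj}. In particular $0\le g_j\le Mt$, so the solution is global.

For the spatial derivative, set
\[
 p_j=\partial_xg_j+\beta_j,\qquad \beta_j(x)=\sum_{k=1}^{j-1}\frac{\eps h}{\gamma_k}\,\partial_x\log\uin_k .
\]
By (H2), $|\beta_j|+|\beta_j'|\le C\eps$. The correction $\beta_j$ is chosen so that $\partial_xu_j=\kappa_jD^+p_j$ for $1\le j\le n-1$. Also $\partial_xu_0=\partial_xu_n=0$ by (H2). Hence
\begin{equation}\label{eq:plin}
 (\partial_t+v_j\partial_x)p_j=\mathcal Lp_j+\big(\partial_x\fin_j-D^-\partial_x\uin_j+v_j\beta_j'\big),\qquad p_j(0)=\beta_j .
\end{equation}
The source is bounded by $C$, so Lemma~\ref{lem:max} gives $|p_j|\le C(\eps+t)$. This bounds $\partial_xg_j$.

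The first line of \eqref{eq:Sn} now gives $|D^-u_j|\le C(1+t)$. Summing in $j$, starting from $u_0\le M$, bounds $u_j$.
\end{proof}

\begin{prop}[Lower bound on the waves]\label{prop:lower}
For all $j$, $u_j\ge\delta\exp(-C(1+t)^2/\eps)$.
\end{prop}

\begin{proof}
Let $\ell_j=\eps\log u_j$. The functions $\ell_0$ and $\ell_n$ are constant. For the other indices, $\ell_j=\eps\log\uin_j+\gamma_jD^+g_j$. Apply $D^+$ to \eqref{eq:Sn} and use $D^+(v\partial_xg)_j=v_j\partial_xD^+g_j+\partial_xg_{j+1}$. The result is
\[
 (\partial_t+v_j\partial_x)\ell_j=\gamma_jD^+D^-u_j
 +\gamma_j\big(D^+\fin_j-D^+D^-\uin_j-\partial_xg_{j+1}\big)+\eps v_j\partial_x\log\uin_j .
\]
By the mean value theorem, $u_{j\pm1}-u_j$ is a nonnegative multiple of $\ell_{j\pm1}-\ell_j$, with a factor that is bounded on finite time intervals. So the first term on the right has the form required in Lemma~\ref{lem:max}. The other terms are bounded by $C(1+t)$. Since $\ell_j(0)\ge\eps\log\delta$, we obtain $\ell_j\ge\eps\log\delta-C(1+t)^2$.
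\end{proof}

To localize in space we use the weight
\begin{equation}\label{eq:eta}
 \eta_R(t,x)=\min\{1,(R-|x|-bt)_+\},\qquad\text{for which}\quad(\partial_t+v\partial_x)\eta_R\le0\ \text{ when }v\in[a,b].
\end{equation}

\begin{prop}[Local dissipation]\label{prop:diss}
For each $R$ there is a constant $C_R$, independent of $n$, such that
\[
 \sum_{j=1}^{n-1}h\iint\eta_R\,\kappa_j\big(|D^+f_j|^2+|D^+p_j|^2\big)\,dx\,dt\le C_R .
\]
\end{prop}

\begin{proof}
Summation by parts gives $\sum_{j=1}^ny_j\mathcal Ly_j=-\sum_{j=1}^{n-1}\kappa_j|D^+y_j|^2$. Multiply \eqref{eq:flin} by $h\eta_Rf_j$ and \eqref{eq:plin} by $h\eta_Rp_j$. Then sum over $j$ and integrate by parts in $(t,x)$. All terms other than the dissipation are bounded by Proposition~\ref{prop:lip}, because $\eta_R$ has compact support.
\end{proof}

\section{Existence and uniqueness of weak solutions}\label{sec:wp}

The next lemma is used both for uniqueness and for the gas-dynamic limit.

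\begin{lemma}[Local energy inequality]\label{lem:energy}
Let $w,\partial_tw,\partial_vw,z\in L^2_{\rm loc}$ and $w(0)=0$. Suppose that
\[
 \int_Q\partial_tw\,\phi-vw\,\partial_x\phi+z\,\partial_v\phi=0
\]
for every test function $\phi$. Then, for all $t,R>0$,
\[
 \frac12\int_\Omega\eta_R(t)\,w(t)^2+\int_{Q_t}\eta_R\,z\,\partial_vw\le0 .
\]
\end{lemma}

\begin{proof}
Let $w^r,z^r$ be mollifications in $x$ at scale $r$. Then $w^r\in H^1_{\rm loc}$ and
\[
 \int_Q(\partial_tw^r+v\partial_xw^r)\phi+z^r\partial_v\phi=0 .
\]
By density, this holds whenever $\phi,\partial_v\phi\in L^2$ have compact support in $\overline Q$. Take $\phi=\mathbf 1_{(0,t)}\eta_Rw^r$, integrate by parts using \eqref{eq:eta}, and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Existence.} Fix $\eps$ and $\delta$. Let $g^h$ and $u^h$ be the functions that are piecewise affine in $v$ and take the values $g_j$ and $u_j$ at $v_j$, where $g_0:=g_1$. For $0\le j\le n-1$,
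\begin{equation}\label{eq:gvh}
 \partial_vg^h=\frac\eps{\gamma_j}\log\frac{u_j}{\uin_j}\qquad\text{on }(v_j,v_{j+1}).
\end{equation}
By Propositions~\ref{prop:lip} and~\ref{prop:lower}, the $g^h$ are uniformly Lipschitz on each $Q_T$. The same propositions bound $\kappa_1,\dots,\kappa_{n-1}$ above and below on $Q_T$, independently of $n$.

Recall that $\partial_tu_j=\kappa_jD^+f_j$ and $\partial_xu_j=\kappa_jD^+p_j$. Proposition~\ref{prop:diss} then bounds $u^h$ in $H^1_{\rm loc}$ and $\partial_v\partial_tg^h$ in $L^2_{\rm loc}$. Along a subsequence, $g^h\to g$ locally uniformly and $u^h\to u$ in $L^2_{\rm loc}$. The function $f=\partial_tg$ has $\partial_vf\in L^2_{\rm loc}$. The bounds \eqref{eq:bounds} pass to the limit, and \eqref{eq:support} follows from \eqref{eq:fj}.

On $Q_T$, the right side of \eqref{eq:gvh} equals $\frac\eps\gamma\log(u^h/\uin)+O(h)$. This gives \eqref{eq:exp} in the limit. For a test function $\phi$, put $\phi_j=\phi(\cdot,\cdot,v_j)$. Then \eqref{eq:Sn} implies
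\[
 \sum_{j=1}^nh\iint\Big(g_j(\partial_t+v_j\partial_x)\phi_j+\fin_j\phi_j\Big)
 =\sum_{j=1}^{n-1}h\iint(u_j-\uin_j)D^+\phi_j .
\]
The interpolants are uniformly Lipschitz in $v$, so these sums converge to the corresponding integrals. Since $g(0)=0$, the limiting identity is \eqref{eq:scalarweak}. By Proposition~\ref{prop:reduction}, $(f,u)$ is a weak solution.

\emph{Uniqueness.} Take two weak solutions, and set $w=g^1-g^2$ and $z=u^1-u^2$. By \eqref{eq:scalarweak}, Lemma~\ref{lem:energy} applies. By \eqref{eq:exp}, $z\,\partial_vw\ge0$. Hence $w=0$, and then $z=0$ by \eqref{eq:exp}.
\end{proof}

\part{The gas-dynamic limit and beam propagation}

\section{The limit problem}\label{sec:limit}

\subsection{Comparison and existence}

\begin{lemma}[Comparison]\label{lem:comp}
Let $(g^1,u^1)$ and $(g^2,u^2)$ satisfy \eqref{eq:G}, with the same $\fin$ and $\varphi$, for $(t,x)$ in an open set $D$. Then $w=(g^1-g^2)_+$ satisfies
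\[
 \partial_t\int_Iw^2\,dv+\partial_x\int_Ivw^2\,dv\le0\qquad\text{a.e. in }D .
\]
\end{lemma}

\begin{proof}
Subtract the equations, multiply by $2w$, and integrate by parts in $v$. There is no boundary term, because $u^1=u^2$ at $v=a,b$. The left side therefore equals
\[
 -2\int_{\{w>0\}}(u^1-u^2)(\partial_vg^1-\partial_vg^2)\,dv
 =2\int_{\{w>0\}}\big(u^1\partial_vg^2+u^2\partial_vg^1\big)\,dv\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Integrate Lemma~\ref{lem:comp} over the region $\{0<s<t,\ |x|<R-bs\}$. The lateral fluxes are outgoing, since $|v|\le b$. So two solutions on this region with $g(0)=0$ have the same $g$ there. The equation and the boundary condition then determine $u$. This proves uniqueness, also in this local form.

For existence, apply Theorem~\ref{thm:A} with $\uin=\varphi+\eps$, $\delta=\eps\le\frac12$, and $M+1$ in place of $M$. By \eqref{eq:exp} and \eqref{eq:bounds},
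\[
 -C(1+t)^2\le\partial_vg^\eps\le C\eps\log\frac{C(1+t)}\eps .
\]
Along a subsequence, $g^\eps\to g$ locally uniformly. The derivatives of $g^\eps$, as well as $u^\eps$ and $\partial_vu^\eps$, converge weakly-$*$ on each $Q_T$. Passing to the limit in \eqref{eq:scalarweak} gives the first line of \eqref{eq:G}. We also obtain $u\ge0$ and $\partial_vg\le0$.

It remains to show that $u\,\partial_vg=0$. Integration by parts in $v$ gives
\[
 \int_Q\eta_Ru^\eps\partial_vg^\eps
 =\int_Q\eta_R\uin\partial_vg^\eps-\int_Q\eta_Rg^\eps\partial_v(u^\eps-\uin).
\]
Each term on the right pairs a uniformly convergent factor with a weakly convergent one. So the left side tends to $\int_Q\eta_Ru\,\partial_vg$. On the other hand,
\[
 u^\eps\partial_vg^\eps=\frac\eps\gamma\,u^\eps\log\frac{u^\eps}{\uin}\ge-\frac\eps\gamma\,\uin .
\]
Hence $\int_Q\eta_Ru\,\partial_vg\ge0$ for all $R$. The integrand is nonpositive, so it vanishes.
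\end{proof}

The construction also shows that the limit satisfies $0\le f\le M$, $u\le C(1+t)$, and the support property \eqref{eq:support}.

\begin{remark}
Suppose that the data do not depend on $x$ and that $\varphi$ vanishes at $a$ and $b$. Then the solution is $(g,u)=(tf_\infty,u_\infty)$, where $(f_\infty,u_\infty)$ is the equilibrium that Huang and Gamba \cite{HG} construct from the least concave majorant of $\int_a^v\fin-\varphi$.
\end{remark}

\subsection{Plateaus and level sets}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii)}]
Differentiating \eqref{eq:G} in time gives \eqref{eq:balance}. The function $g(t,x,v)-g(t,x,v')$ is locally Lipschitz in its four variables. Its time derivative therefore vanishes almost everywhere on its zero set. By Fubini's theorem, for almost every $(t,x)$ we have $f(t,x,v)=f(t,x,v')$ for almost all pairs with $g(t,x,v)=g(t,x,v')$.

For almost every $(t,x)$, the function $u(t,x,\cdot)$ is Lipschitz. Since $u\,\partial_vg=0$, the function $g(t,x,\cdot)$ is constant on each component of $\{u(t,x,\cdot)>0\}$. Hence $f(t,x,\cdot)$ is almost everywhere constant on each component.
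\end{proof}

The next computation is Brenier's observation \cite{Brenier}. The waves play the role of the defect measure in the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iv)}]
Let $S\in C^2$ be convex, and let $\Phi$ be smooth and non-decreasing. For $x\in J$,
\[
 \partial_t\int_IS'(v)\Phi(g)\,dv+\partial_x\int_IvS'(v)\Phi(g)\,dv
 =\int_IS'\Phi'(g)\,\partial_vu\,dv=-\int_IS''\Phi'(g)\,u\,dv\le0 .
\]
Here we used $u\,\partial_vg=0$ and the boundary condition. Let $\Phi$ converge boundedly and pointwise to $\mathbf 1_{(\xi,\infty)}$. Since $g$ is non-increasing in $v$, the set $\{v:g>\xi\}$ is the interval $(a,V_\xi)$. We obtain
\[
 \partial_tS(V_\xi)+\partial_x\int_a^{V_\xi}vS'(v)\,dv\le0
\]
in the sense of distributions. These are the entropy inequalities. The choices $S(v)=\pm v$ give the equation.
\end{proof}

\subsection{An example of delayed instability}

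\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(v)}]
Let $R=2b+1$ and $\varphi=0$. Choose a smooth $\fin\ge0$, compactly supported in $x$, that equals $e^{-x-v}$ for $|x|\le R$. The function
\[
 g^\flat(t,x,v)=e^{-x}\int_0^te^{v(s-1)}\,ds
\]
solves $\partial_tg^\flat+v\partial_xg^\flat=e^{-x-v}$.

Let $t_*\in(1,2)$ be the root of $\int_0^{t_*}(s-1)e^{b(s-1)}ds=0$. The expression $(s-1)e^{v(s-1)}$ is non-decreasing in $v$, so $\partial_vg^\flat\le0$ for $t\le t_*$ and $v\le b$. Thus $(g^\flat,0)$ solves \eqref{eq:G} on $\{t<t_*,\ |x|<R-bt\}$. By local uniqueness it is the solution there. In particular,
\[
 \partial_vf=(t-1)e^{-x+v(t-1)}>0\qquad\text{for }1<t<t_*,\quad|x|<1,\quad v\in I .\qedhere
\]
\end{proof}

In this example the waves are damped to an exponentially small level while $t<1$. They then need a time of order one to recover. This is the delayed loss of stability known from slow--fast systems \cite{Neishtadt}.

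\section{Convergence to the limit}\label{sec:conv}

\subsection{Relative entropy}

For $p\ge0$ and $q>0$ let
\[
 H(p\mid q)=p\log\frac pq-p+q\ge0 .
\]
After division by $\gamma$, and up to the order of the arguments, this is the entropy density used in \cite{HG}. There, the entropy between a comparison profile and the initial spectrum, divided by the elapsed time, bounds the distance to equilibrium. In our estimate the comparison profile moves, and $\eps$ replaces the inverse time.

\begin{prop}[Relative entropy estimate]\label{prop:RE}
Under the assumptions of Theorem~\ref{thm:B}\textup{(ii)}, put $\widetilde u=u+\uin-\varphi\ge0$. For all $t,R>0$,
\begin{equation}\label{eq:RE}
 \frac12\int_\Omega\eta_R(t)\,|g^\eps(t)-g(t)|^2
 \le\int_{Q_t}\eta_R\Big(\frac\eps\gamma H(\widetilde u\mid\uin)+\sigma|\partial_vg|\Big).
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:energy} applies to $w=g^\eps-g$ and $z=(u^\eps-\uin)-(u-\varphi)=u^\eps-\widetilde u$. We bound $z\,\partial_vw$ from below. By \eqref{eq:exp},
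\begin{align*}
 z\,\partial_vg^\eps=\frac\eps\gamma(u^\eps-\widetilde u)\log\frac{u^\eps}{\uin}
 &=\frac\eps\gamma\Big(H(\widetilde u\mid u^\eps)+H(u^\eps\mid\uin)-H(\widetilde u\mid\uin)\Big)\\
 &\ge-\frac\eps\gamma H(\widetilde u\mid\uin).
\end{align*}
By the second line of \eqref{eq:G},
\[
 -z\,\partial_vg=u^\eps|\partial_vg|-(\uin-\varphi)|\partial_vg|\ge-\sigma|\partial_vg| .
\]
Adding these inequalities proves \eqref{eq:RE}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}(ii)}

On $Q_T$, the functions $\widetilde u$ and $|\partial_vg|$ are bounded by a constant $C_T$. Since $\delta\le\uin\le M$ and $\delta\le\frac12$,
\[
 H(\widetilde u\mid\uin)\le\widetilde u\,\log_+\frac{\widetilde u}\delta+M\le C_T\log\frac1\delta .
\]
Use \eqref{eq:RE} with $R+bT+1$ in place of $R$. Its right side is at most $C_{T,R}(\tau+\sigma)$, which is the stated rate.

By \eqref{eq:bounds}, $f^\eps=\partial_tg^\eps$ and $\partial_xg^\eps$ are uniformly bounded on $Q_T$. They therefore converge weakly-$*$ to $f$ and $\partial_xg$. The convergence of the waves follows from
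\[
 u^\eps=\uin+\int_a^v\big(f^\eps+v'\partial_xg^\eps-\fin\big)\,dv' .
\]
This completes the proof of Theorem~\ref{thm:B}.\qed

\section{Propagation of a localized cloud}\label{sec:cloud}

In this section $\varphi=0$ and $\fin$ vanishes for $x\notin[-d,0]$. Constants may also depend on $d$. We write $c=(a+b)/2$.

By \eqref{eq:support}, $g$ and $u$ vanish outside $\{-d\le x\le bt\}$, and $g$ is independent of time on $\{t\ge t_0,\ x\le0\}$. Since $0\le f\le M$, it follows that
\begin{equation}\label{eq:inflow}
 g\le Mt_0\ \text{ for }x\le0,\qquad g(t,0,\cdot)\le G,\qquad g(t,0,\cdot)=G\ \text{ for }t\ge t_0 .
\end{equation}

\subsection{Explicit comparison solutions}

The profile $\mathcal G(x/t,v)$ is not Lipschitz at $t=0$, and it has a jump at $x=ct$ when $G(b)>0$. We approximate it by exact Lipschitz solutions.

Let $G_1=(G-G(b))_+$. This function is Lipschitz on $[a,\infty)$ and vanishes on $[b,\infty)$. For $r>0$ put
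\[
 U=\frac{2x}{t+r}-a,\qquad s=x-c(t+r),\qquad\Theta(s)=\min\{1,(1-s/r)_+\}.
\]

\begin{lemma}\label{lem:fan}
The functions
\begin{align*}
 g^r&=G_1(\max\{v,U\})+G(b)\Theta(s),\\
 u^r&=-\frac{G_1'(U)}{t+r}(v-a)(U-v)_+-\frac{G(b)\Theta'(s)}2(v-a)(b-v)
\end{align*}
solve \eqref{eq:G} for $t,x>0$, where the first term of $u^r$ is zero if $U\le a$. Moreover $g^r(t,0,\cdot)=G$.
\end{lemma}

\begin{proof}
The conditions $s<0$ and $U<b$ are equivalent. In this region $\Theta=1$. For $v>U$ we have $g^r=G(v)$ and $u^r=0$. For $v<U$ we have $\partial_vg^r=0$ and
\[
 (\partial_t+v\partial_x)g^r=\frac{G_1'(U)}{t+r}(2v-U-a)=\partial_vu^r .
\]
In the region $s>0$ the terms with $G_1$ vanish. There $\partial_vg^r=0$ and
\[
 (\partial_t+v\partial_x)g^r=G(b)\Theta'(s)(v-c)=\partial_vu^r .
\]
In both regions $u^r$ is nonnegative and Lipschitz in $v$, and it vanishes at $v=a,b$. The line $x=0$ lies in the first region, with $U=-a$.
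\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\emph{Part (i).} Integrate Lemma~\ref{lem:comp} for $(g-g^r)_+$ over $(0,t)\times(0,\infty)$. This function vanishes at $t=0$, and by \eqref{eq:inflow} it vanishes at $x=0$. So $g\le g^r$. Letting $r\to0$ gives the upper bound, for every $t>0$.

Next apply the lemma to $(g^r(t)-g(t+t_0))_+$, which also vanishes at $x=0$. Since $g^r(0)$ is bounded and supported in $\{x\le(c+1)r\}$,
\[
 \int_0^\infty\!\!\int_I\big(g^r(t)-g(t+t_0)\big)_+^2\,dv\,dx\le\int_0^\infty\!\!\int_Ig^r(0)^2\,dv\,dx\le Cr .
\]
Letting $r\to0$ gives the lower bound.

For $0<x<a(t-t_0)$, both bounds equal $G(v)$. The equation then gives $\partial_vu=0$, and the boundary condition gives $u=0$.

\medskip
\emph{Part (ii).} By part (i) and a change of variables, for $t>t_0$,
\begin{equation}\label{eq:far}
 \begin{aligned}
 \int_0^\infty\!\!\int_I|g(t,ty,v)-\mathcal G(y,v)|^2\,dv\,dy
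 &\le G(a)\int_0^\infty\!\!\int_I\Big(\mathcal G(y,v)-\mathcal G\Big(\frac{ty}{t-t_0},v\Big)\Big)dv\,dy\\
 &=\frac{t_0}t\,G(a)\|\mathcal G\|_{L^1}.
 \end{aligned}
\end{equation}
The final bound also holds for $t\le t_0$, because $0\le g(t,ty,v)\le\mathcal G(y,v)$.

We now estimate the right side of \eqref{eq:RE} for large times. Multiply the equation in \eqref{eq:G} by $v$ and integrate over $\Omega$. This gives conservation of momentum,
\[
 \int_\Omega(vf+u)=\int_\Omega v\fin,
\]
and hence $\int_\Omega u\le C$. By \eqref{eq:inflow} and part (i), $0\le g\le Mt_0$ everywhere. Since $g$ is monotone in $v$, we get $\int_\Omega|\partial_vg|\le Mt_0(d+bt)$.

Here $\widetilde u=u+\uin$, so $H(\widetilde u\mid\uin)\le u\log(1+u/\delta)$. Using $u\le C(1+t)$ and $\delta\le\sigma$, we find
\[
 \eps\log\Big(1+\frac u\delta\Big)\le2\eps\log\frac1\delta+\eps\log(1+\delta u)\le2\tau+C\sigma(1+t).
\]
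Let $R\to\infty$ in \eqref{eq:RE}. For $t\ge1$ we obtain
\[
 \|g^\eps(t)-g(t)\|_{L^2(\Omega)}^2\le Ct(\tau+\sigma t).
\]
The substitution $x=ty$ divides this bound by $t$. Together with \eqref{eq:far}, this proves (ii).

\medskip
\emph{Part (iii).} On $\{t>t_0,\ x<0\}$ the solution is independent of time and satisfies $v\partial_xg=\rho F+\partial_vu$. Define
\[
 \widehat G(v)=\widehat N'(v^2/2),\qquad\widehat u(v)=(\widehat N-N)(v^2/2),\qquad m(x)=\int_{-d}^x\rho .
\]
The function $\widehat G$ is bounded and non-increasing. The function $\widehat u$ is Lipschitz and nonnegative, it vanishes at $a$ and $b$, and $\widehat u'=v\widehat G-F$. The majorant is affine on each interval where it exceeds $N$. Therefore $\widehat u\,d\widehat G=0$ as a measure on $I$.

The difference $w=g-m\widehat G$ satisfies $v\partial_xw=\partial_v(u-\rho\widehat u)$. Multiply by $w$ and integrate by parts in $v$, in the Stieltjes sense. This gives
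\[
 \frac12\partial_x\int_Ivw^2\,dv=m\int_Iu\,d\widehat G+\rho\int_I\widehat u\,\partial_vg\,dv\le0 .
\]
Since $w=0$ at $x=-d$, we also have $w=0$ at $x=0$. As $m(0)=1$, this says that $G=\widehat G$.\qed

\subsection{The beam--plasma structure}

We end with the solution found formally in \cite{Melnik,MLK}. For this solution the particle distribution converges strongly. The assumption on $F$ includes narrow beams concentrated at the top of the band.

\begin{coro}[Beam--plasma structure]\label{cor:BPS}
Let $\fin=\rho(x)F(v)$ satisfy \textup{(H1)}, with $\rho\ge0$ supported in $[-d,0]$ and $F(v)/v$ non-decreasing. Let $\overline F$ be the mean of $F$ over $I$. Then the gas-dynamic limit is
\[
 f=\overline F\rho(x-ct),\qquad
 u=\overline F\rho(x-ct)\frac{(v-a)(b-v)}{a+b}+\rho(x)\int_a^v\Big(\frac{\overline Fv'}c-F(v')\Big)dv' ,
\]
and $f^\eps\to f$ strongly in $L^2(Q_T)$ as $\tau,\sigma\to0$.
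\end{coro}

\begin{proof}
Put $g=\frac{\overline F}c\int_{x-ct}^x\rho$. Direct differentiation shows that $(g,u)$ satisfies the equation in \eqref{eq:G}, and $\partial_vg=0$. The integrand in the formula for $u$ has integral zero over $I$, and its sign can change only from positive to negative. So $u\ge0$, and $u=0$ at $v=a,b$. By uniqueness, $(g,u)$ is the limit.

For strong convergence we follow the argument of \cite{HG}, which combines a time-integrated entropy identity with the decay of the $L^2$ norm. First let $w$ and $z$ be the increments of $g^\eps$ and $u^\eps$ over a fixed time step. They satisfy $\partial_tw+v\partial_xw=\partial_vz$ and $z\,\partial_vw\ge0$, and $z=0$ at $v=a,b$. Hence $\|w(t)\|_{L^2(\Omega)}$ is non-increasing. Dividing by the step and letting it tend to zero shows that $\|f^\eps(t)\|_{L^2(\Omega)}$ is non-increasing outside a null set of times.

Next multiply \eqref{eq:scalar} by $f^\eps$ and integrate over $Q_r$, where $0<r<1$. The wave term has a sign:
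\[
 \int_{Q_r}f^\eps\partial_v(u^\eps-\uin)
 =-\int_{Q_r}\frac\eps\gamma(u^\eps-\uin)\,\partial_t\log u^\eps
 =-\int_\Omega\frac\eps\gamma H\big(\uin\mid u^\eps(r)\big)\le0 .
\]
By \eqref{eq:bounds} and \eqref{eq:support}, the transport term is at most $Cr(\eps+r)$ in absolute value. Thus, for almost every $t>r$,
\[
 \|f^\eps(t)\|_{L^2(\Omega)}^2\le\frac1r\int_{Q_r}(f^\eps)^2\le\frac1r\int_\Omega g^\eps(r)\fin+C(\eps+r).
\]
Let $\tau,\sigma\to0$, which forces $\eps\to0$, and then let $r\to0$. The right side tends to
\[
 \int_\Omega\overline F\rho\,\fin=(b-a)\overline F^2\|\rho\|_{L^2(\R)}^2=\|f(t)\|_{L^2(\Omega)}^2 .
\]
The times $t<r$ contribute at most $Cr$ to the squared norm on $Q_T$. Therefore $\limsup\|f^\eps\|_{L^2(Q_T)}\le\|f\|_{L^2(Q_T)}$. Together with weak convergence, this gives strong convergence.
\end{proof}

The formula for $u$ has two terms. The first travels with the electrons at the speed $(a+b)/2$. The second remains at the place of injection.

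\section{Conclusion}

We have shown that the inhomogeneous quasilinear system is globally well posed, and that its gas-dynamic limit exists for all times and is the unique solution of \eqref{eq:G}. The plateau hypothesis of Ryutov and Sagdeev always holds in this limit. Their stability hypothesis holds for the fluence, but may fail for the distribution itself. A localized cloud approaches an explicit self-similar profile and leaves no waves behind it outside the source region.

Two limitations remain. In general, we prove strong convergence of the fluence but only weak convergence of the distribution and of the spectrum. Also, the reduction \eqref{eq:exp} uses the absence of group velocity and of spontaneous emission. Spontaneous emission would prevent the exponentially small wave levels behind Theorem~\ref{thm:B}(v), and we make no claim about the limit of that different model.

\end{document}
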